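\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[A solvability criterion]{A solvability criterion for porous media and fast diffusion equations with a gradient term and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
$$(P)\qquad\left\{\begin{array}{rcll}
u_t-\Delta u^m&=&|\n u|^q+f,&\quad u\ge0\ \text{ in }\Om_T=\Om\times(0,T),\\
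u&=&0&\quad\text{on }\partial\Om\times(0,T),\\
u(\cdot,0)&=&u_0&\quad\text{in }\Om,
\end{array}\right.$$
where $\Om\subset\R^N$ is bounded and smooth, $m>\frac{N-2}N$, $1<q<2$, and $f,u_0$ are nonnegative finite measures. We attach to the data a number defined by a potential of Wolff type. If this number is below a constant depending only on $N,m,q$, there is a solution, on the whole time interval when $m\ge1$. Conversely, if there is a solution, the number is locally bounded by another such constant. It follows that all finite measures are admissible exactly when $q<\frac{Nm+2}{N+1}$. In the remaining range we obtain the optimal Lebesgue and Zygmund classes of data, and a characterization of initial data by a Bessel capacity.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the solvability of
\begin{equation}\label{P}
\left\{\begin{array}{rcll}
u_t-\Delta u^m&=&|\n u|^q+f,&\quad u\ge0\ \text{ in }\Om_T=\Om\times(0,T),\\
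u&=&0&\quad\text{on }\partial\Om\times(0,T),\\
u(\cdot,0)&=&u_0&\quad\text{in }\Om.
\end{array}\right.
\end{equation}
Throughout, $\Om\subset\R^N$ is a bounded smooth domain, $N\ge2$, $T<\infty$, $u_0$ and $f$ are nonnegative finite measures on $\Om$ and $\Om_T$, and
$$m>\frac{N-2}{N},\qquad 1<q<2,\qquad q_*=\frac{Nm+2}{N+1}.$$

Our starting point is the work of Abdellaoui, Peral and Walias \cite{APW}. For $1<m\le2$, their Theorem 3.1 gives a solution in two situations. If $q<m$, it requires $u_0\in L^{1+\theta}$ with $\theta\ge2-m$ and a corresponding integrability of $f$. If $q\ge m$, it requires $e^{\alpha u_0}\in L^1$ and $f\in L^r(0,T;L^s)$ with $\frac1r+\frac N{2s}=1$. They also treat $L^1$ data for $m>2$, and exponentially integrable $u_0$ for $m<1$. For the Cauchy problem without $f$, Andreucci \cite{A} had obtained solutions for initial measures under growth conditions on the mass of balls.

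Much more is known when $m=1$. The critical Lebesgue space is found in \cite{BSW}; see \cite{M} for operators of $p$-Laplace type with a source, and \cite{IKO} for the logarithmic correction at the critical exponent. Nguyen \cite{N} proves existence under a capacitary smallness condition, for operators with linear growth. The models for such conditions are the criteria of Baras and Pierre \cite{BP} for a power source and of Hansson, Maz'ya and Verbitsky \cite{HMV} for the stationary equation. For $m\ne1$ and a zero order term, necessary conditions and sufficient conditions appear in \cite{BN} (absorption) and \cite{IMS} (source).

We know of no criterion for \eqref{P} with $m\neq1$ in which one and the same quantity governs existence and nonexistence. We give one here. We merge the data into a single measure $\nu$ and define a number $[\nu]\in[0,\infty]$ (Definition \ref{defW}). Our main result reads as follows.

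\smallskip
{\it If $[\nu]<\eta_*(N,m,q)$, then \eqref{P} has a solution, for a short time if $m<1$. If \eqref{P} has a solution, then $[\nu|_F]\le C_*(N,m,q)$ for every compact $F\subset\Om\times[0,T)$.}
\smallskip

In particular, the following data are admissible whatever their size:
\begin{itemize}
\item all finite measures, if $q<q_*$;
\item $u_0,f\in L(\log L)^{N/(2-q)}$, if $q=q_*$;
\item $u_0\in L^{r_*}(\Om)$ and $f\in L^{s_*}(\Om_T)$, if $q>q_*$, where
\begin{equation}\label{exponents}
r_*=\frac{N(q-m)}{2-q},\qquad s_*=1+\frac{(N+1)(q-q_*)}{q(2-m)}.
\end{equation}
\end{itemize}
None of these exponents can be improved. For $q<2$, all the data in \cite[Theorem 3.1]{APW} have $[\nu]=0$. We do not consider the endpoint $q=2$, for which see \cite{APW,DGLS}.

The proof goes through the following steps.
\begin{enumerate}
\item We reduce existence to two estimates for smooth approximate solutions.
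\item For each dyadic level $h$ we construct from $\nu$ a variable length, at which the set where the solution exceeds $h$ should have small density.
\item While this density bound holds, Poincar\'e's inequality lets the diffusion absorb the gradient term, one level at a time. The resulting estimate improves the density bound, which therefore persists.
\item For the converse, we show that a solution must oscillate around each cylinder where it concentrates, and we add up these oscillations as in Carleson's embedding theorem.
\end{enumerate}
Intrinsic cylinders are due to DiBenedetto \cite{D}, and a different intrinsic potential is used for pointwise estimates in \cite{LSS}. Our weights are a discrete, $(x,t)$-dependent form of the exponential test functions of \cite{BMP}, and they are summed as in Khas'minskii's lemma.

Section 2 contains the definitions and the compactness argument. Existence is proved in Section 3 (Theorem \ref{suff}) and the necessary condition in Section 4 (Theorem \ref{nec}). Section 5 applies both to concrete classes of data. In Section 6 we show that for fast diffusion the restriction to a short time cannot in general be removed.

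\section{Some results for the problem with measure data}

We regard $\nu=u_0\otimes\delta_{\{t=0\}}+f$ as a measure on $\R^{N+1}$, with total mass $\|\nu\|$. Its restriction to a set $E$ is $\nu_E$. We write $z=(x,t)$ and
$$\beta=m-1+\frac2N>0,\qquad \s=\frac{2-q}N,\qquad\text{so that}\quad q-m-\s=\frac{N+1}N(q-q_*).$$

\begin{Definition}\label{defsol}
Let $0\le u\in L^\infty_{loc}([0,T);L^1_{loc}(\Om))$ with $u^m,|\n u|^q\in L^1_{loc}(\Om\times[0,T))$. We call $u$ a local supersolution if
\begin{equation}\label{weak}
-\iint_{\Om_T}(u\varphi_t+u^m\Delta\varphi)\ge\iint_{\Om_T}|\n u|^q\varphi+\int\varphi\,d\nu
\quad\text{for all }0\le\varphi\in C_c^\infty(\Om\times[0,T)).
\end{equation}
It is a solution of \eqref{P} if equality holds in \eqref{weak}, $u\in L^\infty(0,T;L^1(\Om))$, $u^m\in L^1(\Om_T)$, and $(u-\e)_+\in L^q(0,T;W^{1,q}_0(\Om))$ for all $\e>0$.
\end{Definition}

\subsection{An intrinsic potential}
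The cylinder of radius $r$ and level $h$ is
$$Q_{r,h}(z)=B_r(x)\times(t-r^2h^{1-m},\,t+r^2h^{1-m}).$$
It is a ball for the metric $d_h(z,z')=\max\{|x-x'|,(h^{m-1}|t-t'|)^{1/2}\}$, and we put $aQ_{r,h}(z)=Q_{ar,h}(z)$. Let $\mu$ be a finite measure or, more generally, a bounded function of cylinders that is monotone under inclusion. We set
$$r_\mu(z,h)=\sup\{r>0:\ \mu(Q_{r,h}(z))>hr^N\},\qquad\sup\emptyset=0.$$

\begin{Definition}\label{defW}
For $k>0$ let
$$W_k\mu(z)=\int_k^\infty h^{q-m}\,r_\mu(z,h)^{2-q}\,\frac{dh}h,\qquad
[\nu]_k=\sup_{E}\frac1{\nu(E)}\int_EW_k\nu_E\,d\nu,\qquad[\nu]=\lim_{k\to\infty}[\nu]_k,$$
where $E$ runs over the Borel sets with $\nu(E)>0$.
\end{Definition}

The quantity $h^{q-m}r^{2-q}$ is the ratio of the gradient term to the diffusion term for a profile of height $h$ and width $r$. For a measure $\mu$, the function $r_\mu$ is lower semicontinuous, so the integrals make sense.

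\begin{Lemma}\label{basic}
\begin{enumerate}
\item[(a)] If $\Lambda\ge1$, then $Q_{r,h}(z)\subset Q_{\Lambda^{1/N}r,h/\Lambda}(z)$. The function $h\,r_\mu(z,h)^N$ is nonincreasing in $h$. If $r=r_\mu(z,h)>0$, then $hr^N\le\mu(Q_{r,h}(z))$.
\item[(b)] For each $c>0$ there is $\Lambda=\Lambda(c,N,m)\ge1$ such that $\mu(Q_{r,h}(z))\ge c\,hr^N$ implies $r_\mu(z,h')\ge r$ for all $h'\le h/\Lambda$.
\item[(c)] If $\lambda\ge1$, then $\lambda^\s[\nu]\le[\lambda\nu]\le C(\lambda)[\nu]$.
\item[(d)] If $q<q_*$, then $[\nu]=0$ for every finite measure $\nu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The inclusion in (a) holds because $\beta>0$. The other two assertions follow from it and from the monotonicity of $\mu$.

For (b), let $s=(1-m)_+/2<1/N$. Then $Q_{r,h}\subset Q_{\Lambda^sr,h/\Lambda}$ and $(h/\Lambda)(\Lambda^sr)^N=\Lambda^{sN-1}hr^N$, so it suffices to take $\Lambda^{sN-1}<c$.

Part (c) follows from $\lambda^{1/N}r_\mu(z,h)\le r_{\lambda\mu}(z,h)\le r_\mu(z,h/\Lambda)$, with $\Lambda$ given by (b) for $c=1/\lambda$. Finally, $r_{\nu_E}(z,h)^N\le\|\nu\|/h$, so $[\nu]_k\le\|\nu\|^\s\int_k^\infty h^{q-m-\s-1}dh$. This gives (d).
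\end{proof}

\subsection{Approximate problems and convergence of the gradients}
Restrict $\nu$ to $\{{\rm dist}(x,\partial\Om)>1/n\}$ and convolve it with a smooth probability density compactly supported in $B_{s_n}\times(0,s_n)$. Call the result $f_n$. The numbers $s_n\in(0,\frac1{2n})$ are at our disposal. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Consider
\begin{equation}\label{Pn}
\partial_tu_n-\Delta u_n^m=g_n+f_n\ \text{ in }\Om_T,\qquad
g_n=\chi\Big(\frac{u_n}n\Big)\frac{|\n u_n|^q}{1+\frac1n|\n u_n|^q},
\end{equation}
with $u_n=1/n$ on the parabolic boundary. The maximum principle gives the a priori bounds $\frac1n\le u_n\le\frac1n+(n+\|f_n\|_\infty)T$. The problem is therefore uniformly parabolic, and it has a classical solution by \cite[Chapter V, Theorem 6.1]{LSU}.

\begin{Proposition}\label{compact}
Suppose that
\begin{equation}\label{two}
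\sup_n\sup_{0<t<T}\int_\Om u_n(t)<\infty,\qquad\lim_{l\to\infty}\sup_n\iint_{\{u_n>l\}}g_n=0.
\end{equation}
Then a subsequence of $\{u_n\}$ converges a.e.\ to a solution of \eqref{P}.
\end{Proposition}

\begin{proof}
\textsc{Step 1. Estimates.} Let $0<\e<l$, with $l$ so large that $\iint_{\{u_n>l\}}g_n\le1$ for all $n$, and let $n>1/\e$. Test \eqref{Pn} with $e^{\kappa(\min\{u_n,l\}-\e)_+}-1$, where $\kappa\min_{[\e,l]}ms^{m-1}=2$. Since $g_n\le1+|\n u_n|^2$, we obtain
\begin{equation}\label{mid}
\iint_{\{\e<u_n<l\}}|\n u_n|^2\le C(\e,l),\qquad\text{and hence}\qquad\iint_{\{u_n>\e\}}g_n\le C(\e).
\end{equation}
For $h\ge1$, the test function $w=\min\{(u_n/h-1)_+,1\}$ now gives $h^m\iint|\n w|^2\le C$. Since $|\{u_n(t)>h\}|\le C/h$, the Faber--Krahn inequality yields
$$|\{u_n>2h\}|\le\iint w^2\le Ch^{-m-2/N}.$$
As $m+2/N>\max\{1,m\}$, both $u_n$ and $u_n^m$ are equi-integrable.

For small values of $u_n$ we follow \cite{APW} and test with $\varphi u_n^{-s}$, where $0\le\varphi\in C_c^\infty(\Om)$ and $0<s<\min\{1,m\}$. This gives
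$$\iint\varphi u_n^{-s}g_n\le\frac1{1-s}\int_\Om\varphi u_n^{1-s}(T)-\frac m{m-s}\iint u_n^{m-s}\Delta\varphi\le C(\varphi).$$
Therefore
\begin{equation}\label{low}
\iint_{\{u_n\le\e\}}\varphi g_n\le C(\varphi)\e^s.
\end{equation}

\textsc{Step 2. Pointwise convergence.} We adapt the argument of \cite{BM}. Take $S\in C^2([0,\infty))$ with $S(0)=0$, $S'>0$ on $(\e,l)$ and $S'=0$ elsewhere. Define a continuous function $D>0$ on $[0,S(l)]$ by $D(S(s))=ms^{m-1}$ for $s\in[\e,l]$. Then $y_n=S(u_n)$ vanishes on the parabolic boundary, is bounded in $L^2(0,T;H_0^1(\Om))$, and satisfies
$$\partial_ty_n-{\rm div}(D(y_n)\n y_n)=S'(u_n)(g_n+f_n)-mS''(u_n)u_n^{m-1}|\n u_n|^2.$$
The right side is bounded in $L^1(\Om_T)$. By \cite[Corollary 4]{S}, a subsequence of $y_n$ converges in $L^2(\Om_T)$.

Test the difference of the equations for $y_n$ and $y_{n'}$ with the truncation of $y_n-y_{n'}$ at height $\tau$. We get
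$$\iint_{\{|y_n-y_{n'}|<\tau\}}|\n(y_n-y_{n'})|^2\le C\tau+C\sup_{|a-b|\le\tau}|D(a)-D(b)|.$$
The right side tends to $0$ with $\tau$, and $|\{|y_n-y_{n'}|\ge\tau\}|\to0$ as $n,n'\to\infty$. So $\n y_n$ is a Cauchy sequence in measure. A diagonal argument with $\e=1/l\to0$ gives a subsequence such that $u_n\to u$ a.e.\ in $\Om_T$ and $\n u_n\to G$ a.e.\ in $\{u>0\}$, for some $u$ and $G$. Put $G=0$ on $\{u=0\}$.

\textsc{Step 3. Passage to the limit.} By Step 1, $u_n\to u$ and $u_n^m\to u^m$ in $L^1(\Om_T)$, and $u\in L^\infty(0,T;L^1(\Om))$. By Fatou's lemma, $|G|^q$ is integrable on $\{u>\e\}$ and on $\Om'\times(0,T)$ for each $\Om'\Subset\Om$.

Let $S(0)=0$ and $S'\in C_c((0,\infty))$. By \eqref{mid}, $S(u)\in L^2(0,T;H_0^1(\Om))$ and $\n S(u)=S'(u)G$. Letting $S'\uparrow\one_{(\e,\infty)}$ we obtain $(u-\e)_+\in L^q(0,T;W_0^{1,q}(\Om))$. Letting $\e\to0$ we obtain $\n u=G$.

Finally, $S'(u_n)g_n\to S'(u)|\n u|^q$ a.e., and this sequence is bounded in $L^{2/q}$, so it converges in $L^1$. Together with \eqref{two} and \eqref{low}, this shows that $g_n\to|\n u|^q$ in $L^1(\Om'\times(0,T))$. We can therefore pass to the limit in the weak form of \eqref{Pn}.
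\end{proof}

\section{Existence of solutions}

\begin{Theorem}\label{suff}
There is $\eta_*=\eta_*(N,m,q)>0$ with the following property. Assume that $[\nu]<\eta_*$.
\begin{enumerate}
\item If $m\ge1$, then \eqref{P} has a solution in $\Om_T$.
\item If $m<1$, then \eqref{P} has a solution in $\Om_{T_0}$ for some $T_0\in(0,T]$.
\end{enumerate}
\end{Theorem}

By Proposition \ref{compact}, only \eqref{two} has to be proved.

\subsection{The case $m\le2$}
Fix $\g\in(0,1)$ and $\theta\in(0,2^{-1/N}]$ such that
$$\g^2=\max\{2^{-1/N},2^{-\beta}\},\qquad2^{q-m}\theta^{2-q}\le\tfrac12.$$
Three small constants $L$, $c$, $\eta$ will be chosen in this order. In this subsection $C,C_0,C_1,\dots$ depend only on $N,m,q$, while $C_c$ may also depend on $c$.

Assume that $[\nu]_{k_0}\le\eta$ for some $k_0\ge1$. Let $\Lambda$ be given by Lemma \ref{basic}(b) for the constant $2^{-N}c$, and put $h_j=2^{j+1}\Lambda k_0$ for $j\ge0$. We call a cylinder $Q=Q_{r,h_j}(x',t')$ \emph{$j$-heavy} if $\nu(Q)>c\,h_jr^N$. If $Q$ is $j$-heavy and $z\in Q\subset E$, then Lemma \ref{basic}(b) applies to $\nu_E$ and $Q_{2r,h_j}(z)\supset Q$. It gives
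\begin{equation}\label{heavy}
h_j^{q-m}r^{2-q}\le C_c\int_{h_j/(2\Lambda)}^{h_j/\Lambda}h^{q-m}r_{\nu_E}(z,h)^{2-q}\frac{dh}h.
\end{equation}
Taking $E=Q$ and averaging over $Q$ with respect to $\nu$, we find $h_j^{q-m}r^{2-q}\le\e_0:=C_c\eta$.

To each $j$-heavy cylinder we associate the function
$$\phi_Q(x,t)=\min\big\{(r-|x-x'|)_+,\ (r^2-h_j^{m-1}|t-t'|)_+^{1/2}\big\},$$
which vanishes outside $Q$. Let $\hat r_j$ be the supremum of $\phi_Q$ over all $j$-heavy $Q$. Let $R_0$ be the constant given by $h_0^{q-m}R_0^{2-q}=\e_0$, so that $R_0\ge\hat r_0$. Define the following functions on $\R^{N+1}$:
$$R_{j+1}=\max\{\hat r_{j+1},\theta R_j\},\qquad\e_j=h_j^{q-m}R_j^{2-q},\qquad\Sigma_i=\sum_{j\ge i}\e_j.$$
For a locally Lipschitz function $a$ we use the pointwise notation
$$|a|_j=R_j|\n a|+R_j^2h_j^{1-m}|\partial_ta|.$$

\begin{Lemma}\label{gauge}
\begin{enumerate}
\item[(i)] $\theta R_j\le R_{j+1}\le2^{-1/N}R_j$ and $\e_j\le\e_0$. In particular, $|a|_{j+1}\le\g^2|a|_j$ and $\e_{j+1}\le4\e_j$.
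\item[(ii)] $R_j$ is $1$-Lipschitz in $x$, and $R_j^2$ is $h_j^{m-1}$-Lipschitz in $t$. In particular, $|\e_j|_j\le2\e_j$.
\item[(iii)] If $r>R_j(z)$, then $\nu(Q_{r,h_j}(z))\le c\,h_jr^N$.
\item[(iv)] If $a>0$ and $|a|_i\le\kappa a$, then $\int a\Sigma_i\,d\nu\le C(\kappa)C_c\,\eta\int a\,d\nu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $Q$ be $j$-heavy with radius $r$, and let $i=j-l\ge0$. By Lemma \ref{basic}(a), the concentric cylinder $Q'$ of level $h_i$ and radius $2^{l/N}r$ is $i$-heavy. The formula for $\phi_Q$ gives
\begin{equation}\label{parent}
\phi_{Q'}\ge2^{l/N}\phi_Q,\qquad\phi_{Q'}\ge2^{l/N}r\min\{1-2^{-l/N},(1-2^{-l\beta})^{1/2}\}\ \text{ on }Q.
\end{equation}
The first inequality gives $\hat r_{j+1}\le2^{-1/N}\hat r_j$. Moreover $e_j:=h_j^{q-m}\hat r_j^{\,2-q}\le\e_0$ and $\e_{j+1}\le\max\{e_{j+1},\e_j/2\}$. This proves (i).

The Lipschitz bounds in (ii) hold for each $\phi_Q$ and are preserved by suprema. They pass from $R_j$ at level $j$ to $\theta R_j$ at level $j+1$, because $\theta^2\le2^{m-1}$. Part (iii) holds because $\phi_Q=r$ at the center of $Q$.

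We prove (iv). The $d_{h_i}$-diameter of $Q$ is at most $2\g^l2^{l/N}r$. By \eqref{parent} there is $l_0=l_0(N,m)$ such that, for $l\ge l_0$, this diameter is at most $R_i(z)/40$ for every $z\in Q$.

By (ii), $R_i$ is $2$-Lipschitz for $d_{h_i}$. Whitney's construction gives a covering of $\R^{N+1}$ by cylinders $P=Q_{R_i(z_P)/20,h_i}(z_P)$ such that the cylinders $2P$ have bounded overlap. On each $2P$ we have $\sup a\le C(\kappa)\inf a$. If $j\ge i+l_0$, every $j$-heavy cylinder that meets $P$ lies in $2P$. Hence \eqref{heavy} with $E=2P$ gives
$$\Sigma_i\le2\e_i+2\sum_{j>i}e_j\le2l_0\e_0+C_cW_{k_0}\nu_{2P}\quad\text{on }P.$$
So $\int_P\Sigma_i\,d\nu\le C_c\eta\,\nu(2P)$. Multiplying by $\sup_Pa$ and summing over $P$, we obtain (iv).
\end{proof}

Now fix $n$, and fix $J\ge1$ with $h_J\ge2n$. Since $g_n=0$ where $u_n\ge h_J$, we redefine
$$R_j=2^{-(j-J)/N}R_J,\qquad\e_j=0\qquad\text{for }j>J.$$
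Parts (i) and (ii) of Lemma \ref{gauge} remain true. The functions $\Sigma_i$ keep their original meaning, so they do not depend on $n$.

Let $0\le k\le J$. We consider two choices of a sequence $(b_j)_{j\ge k}$.
\begin{itemize}
\item[(A)] Given $z_0=(x_0,t_0)$ and $R=R_k(z_0)$, take $b_j=0$ for $j>k$ and
$$b_k=\Big(1+\frac{|x-x_0|^2+h_k^{m-1}|t-t_0|}{R^2}\Big)^{-(N+1)/2}.$$
\item[(B)] Take $b_j=\e_j$.
\end{itemize}
In both cases $b_{j+1}\le4b_j$ and $|b_j|_j\le C_0b_j$ with $C_0=3(N+1)$. In case (A) this follows from $R_k(z)^2\le2(R^2+|x-x_0|^2+h_k^{m-1}|t-t_0|)$. We define the weights
$$a_k=b_k,\qquad a_j=\g a_{j-1}+\e_jA_{j-1}+b_j\quad(j>k),\qquad A_j=\sum_{i=k}^ja_i.$$

\begin{Lemma}\label{weights}
If $\eta$ is small in terms of $c,N,m,q$, then
\begin{equation}\label{w1}
a_{j+1}\le Ca_j,\qquad\e_jA_j\le2a_j,\qquad\sum_{i=k}^j|a_i|_j\le Ca_j.
\end{equation}
Moreover, $s_n$ can be chosen, independently of $k$, $z_0$ and the choice {\rm(A)} or {\rm(B)}, so that
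\begin{equation}\label{w2}
\iint A_\infty f_n\le C\int\sum_{j\ge k}b_j\,d\nu.
\end{equation}
\end{Lemma}

\begin{proof}
Take $\eta$ so small that $\e_0\le(1-\g)^2$. The second inequality in \eqref{w1} is clear from the recursion, and it implies the first.

Let $\kappa=C_0/(1-\g)$. We show by induction that
$$|a_j|_j\le\kappa a_j,\qquad\sum_{i=k}^j|a_i|_j\le\frac\kappa{1-\g}a_j.$$
This is true for $j=k$. If it holds for $j-1$, then, since $\g a_{j-1}\le a_j$,
$$|a_j|_j\le\g^3\kappa a_{j-1}+\e_j\frac{\g^2\kappa}{1-\g}a_{j-1}+C_0(\e_jA_{j-1}+b_j)\le\big(\g^2\kappa+\g(1-\g)\kappa+C_0\big)a_j=\kappa a_j.$$
It follows that $\sum_{i\le j}|a_i|_j\le\frac{\g^2\kappa}{1-\g}a_{j-1}+\kappa a_j\le\frac\kappa{1-\g}a_j$. This proves \eqref{w1}.

Summing the recursion gives
$$(1-\g)A_J\le\sum_jb_j+\sum_{i=k}^Ja_i\Sigma_i.$$
By Lemma \ref{gauge}(iv), the $\nu$-integral of the last sum is at most $C_c\eta\int A_J\,d\nu$, which is finite. For small $\eta$ we can absorb it, and so $\int A_J\,d\nu\le C\int\sum_jb_j\,d\nu$.

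Since $|A_J|_J\le CA_J$ and $R_J\ge\theta^JR_0$, the function $\log A_J$ has a Lipschitz constant independent of $k$ and $(b_j)$. For $s_n$ small we therefore have $\iint A_Jf_n\le2\int A_J\,d\nu$. Finally, $A_\infty\le A_J/(1-\g)$, because $a_j=\g^{j-J}a_J$ for $j>J$.
\end{proof}

We measure levels from a moving background $H(t)$, defined by
\begin{equation}\label{H}
H'=C_1h_0R_0^{-2}(h_0+H)^{m-1},\qquad H(0)=0,
\end{equation}
where $C_1$ is the constant in \eqref{diffineq} below. The function $H$ does not depend on $n$, and it is defined for all $t$ because $m\le2$. If $m<1$, we replace $T$ by some $T_0\in(0,T]$ with $H(T_0)\le h_0$. In all cases $D_j(t)=(h_j+H(t))^{m-1}$ then satisfies
\begin{equation}\label{Dj}
h_j^{m-1}\le2D_j,\qquad D_{j+1}\le2D_j.
\end{equation}
Put $v=u_n-H$ in $\Om$ and $v=0$ outside $\Om$. Let
$$w_j=\min\{(v/h_j-1)_+,1\},\qquad\Theta_j=\int_0^v\min\{(s/h_j-1)_+,1\}\,ds.$$
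These functions vanish near $\partial\Om$ and at $t=0$. Note that $\Theta_j\ge v/4$ where $v\ge h_{j+1}$.

\begin{Lemma}\label{energy}
There is $L=L(N,m,q)\in(0,\frac12)$ with the following property. Suppose that for all $t\le t_0$, $x\in\overline\Om$ and $j\ge1$,
\begin{equation}\label{density}
|B\cap\{v(t)>h_j\}|\le\tfrac12|B|,\qquad\text{where }B=B_{LR_j(x,t)}(x).
\end{equation}
Then
$$\int_\Om a_k\Theta_k\,dx\Big|_{t=t_0}+\sum_{j\ge\max\{k,1\}}\int_0^{t_0}\!\!\int_\Om a_jD_jh_j\Big(|\n w_j|^2+\frac{w_j^2}{R_j^2}\Big)\le C\int\sum_{j\ge k}b_j\,d\nu.$$
\end{Lemma}

\begin{proof}
Test \eqref{Pn} with $\psi=\sum_{j\ge k}a_jw_j$. The sum is finite, since $u_n$ is bounded. For a.e.\ $t$,
$$\frac d{dt}\int\sum_ja_j\Theta_j+\int mu_n^{m-1}\sum_ja_jh_j|\n w_j|^2+H'\int\psi=\int\psi f_n+\int\mathcal R,$$
where
$$\mathcal R=\psi g_n-mu_n^{m-1}\n u_n\cdot\sum_iw_i\n a_i+\sum_i\Theta_i\partial_ta_i.$$
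We have $\mathcal R=0$ on $\{v\le h_k\}$. Consider the layer $\{h_j<v\le h_{j+1}\}$ with $j\ge k$, and let $j'=\max\{j-1,k\}$. Almost everywhere on this layer:
\begin{itemize}
\item $\n u_n=h_j\n w_j$, and $u_n^{m-1}$ is comparable to $D_j$;
\item $w_i=\Theta_i=0$ for $i>j$, while $w_i\le w_{j'}$ and $\Theta_i\le2h_jw_{j'}^2$ for $k\le i\le j$;
\item $g_n\le\e_jh_j^mR_j^{q-2}|\n w_j|^q$. This also holds for $j>J$, where both sides vanish.
\end{itemize}
We use \eqref{w1}, \eqref{Dj} and the inequality $w_{j'}\le w_{j'}^{2-q}$. With $Y=w_{j'}/R_j$, we obtain on the layer
$$\mathcal R\le Ca_jD_jh_j\big(|\n w_j|^qY^{2-q}+|\n w_j|Y+Y^2\big)\le\frac m2u_n^{m-1}a_jh_j|\n w_j|^2+Ca_{j'}D_{j'}h_{j'}\frac{w_{j'}^2}{R_{j'}^2}.$$
Hence there is $C_1=C_1(N,m,q)$, independent of the choice of $H\ge0$ as long as \eqref{Dj} holds, such that
\begin{equation}\label{diffineq}
\frac d{dt}\int\sum_ja_j\Theta_j+\frac1{C_1}\sum_jD_jh_j\int a_j|\n w_j|^2+H'\int\psi\le\int A_\infty f_n+C_1\sum_jD_jh_j\int a_j\frac{w_j^2}{R_j^2}.
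\end{equation}
If $k=0$, the term $j=0$ on the right is at most $H'\int\psi$, by \eqref{H}.

Let $j\ge1$. On a ball $B$ as in \eqref{density}, the functions $a_j$ and $R_j$ are comparable to constants, and $w_j$ vanishes on at least half of $B$. Poincar\'e's inequality gives
$$\int_Ba_jw_j^2R_j^{-2}\le CL^2\int_Ba_j|\n w_j|^2.$$
By Besicovitch's covering theorem, the same inequality holds with $\Om$ in place of $B$. For $L$ small, the terms $j\ge1$ on the right of \eqref{diffineq} are thus absorbed by half of the second term on the left. We conclude by integrating in time and using \eqref{w2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff} for $m\le2$]
\textsc{Step 1. The density bound persists.} The function
$$X(t)=\max_{0\le k\le J}\ \max_{x\in\overline\Om}\ \frac1{h_kR_k(x,t)^N}\int_{B_{R_k(x,t)}(x)}\Theta_k(y,t)\,dy$$
is continuous, and $X(0)=0$. Let $c_1=\theta^NL^N|B_1|/8$. If $X(t)\le c_1$, then \eqref{density} holds at time $t$. Indeed, with $k=\min\{j-1,J\}$,
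$$|B\cap\{v(t)>h_j\}|\le\frac4{h_j}c_1h_kR_k^N\le4c_1\theta^{-N}R_j^N=\tfrac12|B|.$$
For $j>J$ we have used here that $h_JR_J^N=h_jR_j^N$.

Suppose that $X\le c_1$ on $[0,t_0]$. Apply Lemma \ref{energy} with choice (A), for any $k\le J$ and $x_0\in\overline\Om$. By Lemma \ref{gauge}(iii),
$$\int b_k\,d\nu\le\sum_{i\ge0}2^{-i(N+1)}\nu\big(Q_{2^{i+1}R,h_k}(z_0)\big)\le Cc\,h_kR^N.$$
Since $a_k\ge2^{-(N+1)/2}$ on $B_R(x_0)\times\{t_0\}$, we get $X(t_0)\le C_2c$. We now fix $c=c_1/(2C_2)$, and then $\eta_*=\eta$ as required by Lemma \ref{weights}. Then $X(t_0)\le c_1/2$. By continuity, $X\le c_1$ on the whole time interval.

\textsc{Step 2. Proof of \eqref{two}.} We have $u_n\le H(T)+h_1+4\Theta_0$. Covering $\Om$ by finitely many balls of radius $R_0$, we obtain the first bound in \eqref{two}.

For the second, apply Lemma \ref{energy} with choice (B) and $1\le k\le J$. On a layer with index $j>k$ we have $w_{j-1}=1$ and $\e_j\le a_j$, so that
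$$g_n\le\e_jh_j^m\big(|\n w_j|^2+R_j^{-2}\big)\le Ca_jD_jh_j|\n w_j|^2+Ca_{j-1}D_{j-1}h_{j-1}\frac{w_{j-1}^2}{R_{j-1}^2}.$$
Therefore
$$\iint_{\{u_n>H(T)+h_{k+1}\}}g_n\le C\int\Sigma_k\,d\nu.$$
This also holds for $k>J$, when the left side is zero. The right side does not depend on $n$. It tends to $0$ as $k\to\infty$, because $\Sigma_0\in L^1(\nu)$ by Lemma \ref{gauge}(iv) with $a=1$.
\end{proof}

\subsection{The case $m>2$}
Here $q<2<q_*$, and no condition on $\nu$ is needed. We use the function
$$\psi(s)=\exp\Big(-\frac{2s^{2-m}}{m(m-2)}\Big)\le1,$$
taken from \cite{APW}. It satisfies $ms^{m-1}\psi'=2\psi$. Testing \eqref{Pn} with $\psi(u_n)-\psi(1/n)$ and using $g_n\le1+|\n u_n|^2$, we get
$$(\psi(2)-\psi(1))\int_\Om(u_n(t)-2)_++\int_0^t\!\!\int_\Om\psi(u_n)|\n u_n|^2\le|\Om_T|+\|\nu\|.$$
This gives the first bound in \eqref{two}. By H\"older's inequality, it also gives $\iint_{\{u_n>l\}}g_n\le Cl^{-(2-q)/2}$ for $l\ge1$. Theorem \ref{suff} is proved. \qed

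\section{The necessary condition}

The next result uses neither the boundary condition nor any approximation of the solution.

\begin{Theorem}\label{nec}
There is $C_*=C_*(N,m,q)$ such that, if \eqref{P} has a local supersolution, then $[\nu_F]\le C_*$ for every compact set $F\subset\Om\times[0,T)$.
\end{Theorem}

\begin{proof}
By Lemma \ref{basic}(d) we may assume $q\ge q_*$. Then $q-m\ge\s>0$, so $p:=\max\{1,m\}<q$.

Extend $u$ by zero to $t<0$, and let $F'\subset\Om\times(-\infty,T)$ be a compact neighborhood of $F$. The distribution $u_t-\Delta u^m$ is a nonnegative measure. Its restriction $\tilde\nu$ to $F'$ satisfies $\tilde\nu\ge\nu+|\n u|^q$ on $F'$. Put
$$\m(B\times I)=\tilde\nu(B\times I)+\mathop{\rm ess\,sup}_{t\in I}\int_Bu\one_{F'}\,dx.$$
This function of cylinders is monotone, and it is bounded by some number $M_0$.

Let $\Gamma=2^{N+2}$, and fix $K\ge\Gamma$ with $\Gamma^{q-m}K^{-(2-q)/2}\le\frac12$. In this proof
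$$h_j=\Gamma^j,\qquad\varrho_j(z)=r_{\m}(z,h_j)\le(M_0/h_j)^{1/N},\qquad P(z,j)=Q_{2K\varrho_j(z),h_j}(z).$$
Choose an integer $l_1\ge1$ such that $\Gamma^{l_1}\ge\Lambda$, where $\Lambda$ is given by Lemma \ref{basic}(b) for $c=(21K)^{-N}$. Since $\beta>0$, there is $j_0\ge l_1$ such that $P(z,j)\subset F'$ whenever $z\in F$ and $j\ge j_0$.

We call $P=P(z,j)$ \emph{good} if $z\in F$, $j\ge j_0$, $\varrho_j(z)>0$, and
\begin{equation}\label{good}
K^i\varrho_i(z)\le K^j\varrho_j(z)\quad\text{for all }0\le i\le j.
\end{equation}
For such a cylinder we write
$$\varrho_P=\varrho_j(z),\qquad M_P=h_j\varrho_P^N,\qquad s_P=h_j/\varrho_P,\qquad\e_P=h_j^{q-m}\varrho_P^{2-q}.$$
By the definition of $\varrho_j$,
\begin{equation}\label{doubling}
\tilde\nu(aP)\le(2Ka)^NM_P\quad\text{for all }a\ge1.
\end{equation}
Below, $c$, $c'$ and $C$ depend only on $N,m,q$.

\textsc{Step 1. Oscillation.} We claim that every good $P$ satisfies
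\begin{equation}\label{osc}
\e_PM_P\le Cs_P^{q-p}\iint_{P\cap\{|\n u|>c's_P\}}|\n u|^p.
\end{equation}
Since $\e_PM_P=Cs_P^q|P|$, it is enough to prove that $\iint_P|\n u|^p\ge c\,s_P^p|P|$. Indeed, for $c'$ small the set $\{|\n u|\le c's_P\}$ contributes at most half of this amount.

The proof uses only the equation $u_t-\Delta u^m=\tilde\nu$ in $P$, so we may rescale to $z=0$ and $h_j=\varrho_P=1$. Then $\m(Q_{1,1})\ge1$. By \eqref{good}, $\varrho_{j-1}\le K$, and so $\m(Q_{2K,1/\Gamma})\le(2K)^N/\Gamma$. Both $Q_{2K,1/\Gamma}$ and $P$ contain $B_{2K}\times(-2,2)$. Hence the mean value $y(t)$ of $u(t)$ over $B_{2K}$ satisfies $|B_2|\,y(t)\le\frac14$ for a.e.\ $|t|<2$. Put
$$\mathcal O=\int_{-2}^2\int_{B_2}\big(|u-y|+|u^m-y^m|\big).$$
Take $\varphi\in C_c^\infty(B_2)$ with $\one_{B_1}\le\varphi\le1$. Since $\int\Delta\varphi=0$, for a.e.\ $-2<s<t<2$ we have
$$\int u(s)\varphi+\int_{B_2\times(s,t)}\varphi\,d\tilde\nu\le\int u(t)\varphi+C\mathcal O.$$
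Use this once with $s\in(-1,1)$ and once with $s<-1$, and average over $t\in(1,2)$. Each of the two terms of $\m(Q_{1,1})$ is then at most $\frac14+C\mathcal O$. Hence $\mathcal O\ge c$.

Since $y\le C$, we have $|u^m-y^m|\le C(|u-y|+|u-y|^m)$. H\"older's inequality gives $\int_{-2}^2\int_{B_{2K}}|u-y|^p\ge c$, and Poincar\'e's inequality proves the claim.

\textsc{Step 2. Engulfing.} Let $P=P(z,j)$ and $P'=P(z',i)$ be good, with $i\le j$ and $5P\cap5P'\ne\emptyset$. We claim that
\begin{equation}\label{engulf}
\varrho_P\le C\varrho_{P'},\qquad5P\subset CP'.
\end{equation}
Let $r=(M_P/h_i)^{1/N}\ge\varrho_P$. By Lemma \ref{basic}(a), $5P\subset Q_{10Kr,h_i}(z)$. So it suffices to show that $r\le K^{l_1}\varrho_{P'}$, and we may assume $r\ge\varrho_{P'}$. Then $d_{h_i}(z,z')<20Kr$, and
$$\m\big(Q_{21Kr,h_i}(z')\big)\ge\m\big(Q_{\varrho_P,h_j}(z)\big)\ge M_P=h_ir^N.$$
Lemma \ref{basic}(b) and \eqref{good} now give $r\le\varrho_{i-l_1}(z')\le K^{l_1}\varrho_{P'}$.

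\textsc{Step 3. A bound for the potential.} For each $i$, Vitali's lemma provides a disjoint family $\mathcal F_i$ of good cylinders of level $h_i$ such that every good cylinder of that level lies in $5P$ for some $P\in\mathcal F_i$. Let $\mathcal F=\bigcup_i\mathcal F_i$. Fix a Borel set $E\subset F$, and put
$$\mu=\nu_E,\qquad\vartheta_P=\mu(5P)/M_P.$$
By \eqref{doubling}, $\vartheta_P\le C$.

Let $z\in F$, and write $r_j=r_\mu(z,h_j)\le\varrho_j(z)$. Given $j$ with $r_j>0$, choose $i\in\{0,\dots,j\}$ that maximizes $K^i\varrho_i(z)$. Then $r_j\le K^{i-j}\varrho_i(z)$.

If $i<j_0$, this gives $h_j^{q-m}r_j^{2-q}\le M_12^{-j}$, where $M_1=K^{2j_0}M_0^\s$. If $i\ge j_0$, then $P(z,i)$ is good, so $P(z,i)\subset5P$ for some $P\in\mathcal F_i$. In this case we have both
$$r_j\le5K^{i-j}\varrho_P\qquad\text{and}\qquad r_j^N\le r_i^N\le\mu(5P)/h_i=\vartheta_P\varrho_P^N.$$
Taking the geometric mean of these two bounds, we get $h_j^{q-m}r_j^{2-q}\le C2^{i-j}\e_P\vartheta_P^{\s/2}\one_{5P}(z)$.

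Since $W_{h_l}\mu(z)\le C\sum_{j\ge l}h_j^{q-m}r_j^{2-q}$, summation and integration give
\begin{equation}\label{sum}
\int W_{h_l}\mu\,d\mu\le CM_12^{-l}\nu(E)+C\sum_{P\in\mathcal F}\e_PM_P\vartheta_P^{1+\s/2}.
\end{equation}

\textsc{Step 4. Embedding.} Let $\vartheta^*=\sup_{P\in\mathcal F}\vartheta_P\one_P$. A point belongs to at most one cylinder of each $\mathcal F_i$. If it belongs to $P'\in\mathcal F_i$ and to $P\in\mathcal F_j$ with $i<j$, then $s_{P'}\le C\Gamma^{i-j}s_P$ by \eqref{engulf}. Therefore
$$\sum_{P\in\mathcal F}s_P^{q-p}\one_{P\cap\{|\n u|>c's_P\}}\le C|\n u|^{q-p}.$$
Since $|\n u|^q\le\tilde\nu$ on $F'$, \eqref{osc} shows that the sum in \eqref{sum} is at most $C\int(\vartheta^*)^{1+\s/2}d\tilde\nu$.

Let $s>0$ and consider the cylinders $P\in\mathcal F$ with $\vartheta_P>s$. Going through the levels in increasing order, select at each level a maximal subfamily so that all the selected cylinders $5P'$ are pairwise disjoint. By \eqref{engulf}, the corresponding cylinders $CP'$ cover $\{\vartheta^*>s\}$. By \eqref{doubling},
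$$\tilde\nu(\{\vartheta^*>s\})\le C\sum M_{P'}\le\frac Cs\sum\mu(5P')\le\frac Cs\nu(E).$$
As $\vartheta^*\le C$, it follows that $\int(\vartheta^*)^{1+\s/2}d\tilde\nu\le C\nu(E)$. Thus $[\nu_F]_{h_l}\le CM_12^{-l}+C$, and we let $l\to\infty$.
\end{proof}

\section{Optimal classes of data}

Theorems \ref{suff} and \ref{nec}, together with Lemma \ref{basic}(c), give two exact equivalences.

\begin{Corollary}
Let $m\ge1$, and let $\nu$ have compact support in $\Om\times[0,T)$. Consider \eqref{P} with data $(\lambda u_0,\lambda f)$.
\begin{enumerate}
\item It has a solution for some $\lambda>0$ if and only if $[\nu]<\infty$.
\item It has a solution for every $\lambda>0$ if and only if $[\nu]=0$.
\end{enumerate}
\end{Corollary}

We say that the data are \emph{admissible} if the conclusion of Theorem \ref{suff} holds.

\begin{Corollary}\label{classes}
\begin{enumerate}
\item If $q<q_*$, all finite measures $u_0$ and $f$ are admissible.
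\item If $q=q_*$, all $u_0,f\in L(\log L)^{N/(2-q)}$ are admissible.
\item If $q>q_*$, all $u_0\in L^{r_*}(\Om)$ and $f\in L^{s_*}(\Om_T)$ are admissible, with $r_*,s_*$ as in \eqref{exponents}.
\end{enumerate}
If in {\rm(2)} or {\rm(3)} the exponent for $u_0$ or the exponent for $f$ is lowered, there are data with no local supersolution on any time interval.
\end{Corollary}

\begin{proof}
Part (1) follows from Lemma \ref{basic}(d). Let $q\ge q_*$. Put $\omega(h)=h^{r_*-1}$ if $q>q_*$, and $\omega(h)=(\log h)^{1/\s}$ if $q=q_*$. In both cases $d(\omega^\s)=Ch^{q-m-\s}\,dh/h$.

\textsc{Step 1. Existence.} Let $U_h$ be the union of the cylinders $Q_{r_\nu(z,h),h}(z)$. The function $r_{\nu_E}(\cdot,h)$ vanishes outside $U_h$, and $h\,r_{\nu_E}^N\le\nu(E\cap U_h)$. Suppose that $\omega(h)\nu(U_h)\le\e$ for $h\ge k>1$. The substitution $\xi=\omega^\s$ gives
$$\int_EW_k\nu_E\,d\nu\le C\int_0^\infty\min\{\nu(E),\e\xi^{-1/\s}\}^{1+\s}d\xi=C\e^\s\nu(E).$$
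So $[\nu]=0$ provided that $\omega(h)\nu(U_h)\to0$ as $h\to\infty$.

By Vitali's lemma, there are disjoint cylinders $Q_i=Q_{r_i,h}(z_i)$, with $r_i=r_\nu(z_i,h)$, such that the $5Q_i$ cover $U_h$. Put $S=h\sum r_i^N$ and $G=\bigcup Q_i$, and let $G_0$ be the section of $G$ at $t=0$. Then
$$\nu(U_h)\le5^NS,\qquad S\le\int_{G_0}u_0+\iint_Gf\le\|\nu\|,\qquad|G_0|\le\frac{CS}h,\qquad|G|\le\frac{CS^{1+2/N}}{h^{m+2/N}}.$$

If $q=q_*$, we split the data at height $\sqrt h$ and find
$$S\le\int(u_0-\sqrt h)_++\iint(f-\sqrt h)_++o(1)S.$$
The two integrals are $o(1/\omega(h))$, so $\omega(h)S\to0$.

If $q>q_*$, the conjugate exponent of $s_*$ is $s_*'=1+\frac2N+\frac{m+2/N}{r_*-1}$. Since $|G_0|,|G|\to0$, H\"older's inequality shows that $Z=\omega(h)S$ satisfies
$$Z\le o(1)\big(Z^{1/r_*'}+Z^{(1+2/N)/s_*'}\big).$$
Both exponents are less than $1$, so $Z\to0$.

\textsc{Step 2. Optimality.} Let $Q=Q_{r,h}(z)$ satisfy $\nu_F(Q)\ge hr^N$. By Lemma \ref{basic}(a) and (b), there is $\Lambda=\Lambda(N,m)$ such that $h'r_{\nu_{F\cap Q}}(\cdot,h')^N\ge hr^N/\Lambda$ on $Q$ for all $h'\le h/\Lambda$. Hence, for $1<k<h/\Lambda$,
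\begin{equation}\label{lower}
[\nu_F]_k\ge c\,(hr^N)^\s\big(\omega(h/\Lambda)^\s-\omega(k)^\s\big).
\end{equation}
We may assume $0\in\Om$. Define $h_j$ and $r_j$ by $\omega(h_j)=2^j$ and $h_jr_j^N=j2^{-j}$, and let $Q_j^+=Q_{r_j,h_j}(0,0)\cap\{t>0\}$. Take either
$$u_0=\sum_jj2^{-j}\frac{\one_{B_{r_j}}}{|B_{r_j}|},\quad f=0,\qquad\text{or}\qquad u_0=0,\quad f=\sum_jj2^{-j}\frac{\one_{Q_j^+}}{|Q_j^+|},$$
where the sums run over large $j$. If $F$ is a compact neighborhood of $(0,0)$ in $\Om\times[0,T)$, then \eqref{lower} gives $[\nu_F]_k\ge cj^\s$ for all large $j$. By Theorem \ref{nec}, there is no local supersolution on any time interval.

It remains to check the integrability of these data. Let $q>q_*$. The $j$-th term has norm at most $Cj^Ch_j^{-c}$, with $c>0$, in $L^r$ for $1\le r<r_*$, respectively in $L^s$ for $1\le s<s_*$. These norms are summable. Let $q=q_*$. The supports of the terms are nested, and their heights grow at least geometrically and are at most $h_j^C$. So the $L(\log L)^a$ integral is at most $C\sum_jj2^{-j}2^{j\s a}$, which is finite for $a<1/\s$.
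\end{proof}

\begin{remark}\rm
In cases (1) and (2a) of \cite[Theorem 3.1]{APW} one has $q<m\le q_*$, so the integrability assumptions made there can be dropped altogether. In case (2b), H\"older's inequality gives $\iint_{Q_{r,h}}f\le Cr^N$ for $h\ge1$. Then $\iint_Gf\le CS/h$ in Step 1 above, and again $[\nu]=0$.

Morrey conditions are also covered. If $f=0$ and $u_0(B_r(x))\le Cr^{N-a}$ for all $x$ and $r\le1$, with $a>0$ and $a(q-m)<2-q$, then $r_\nu(z,h)\le Ch^{-1/a}$ for large $h$, so $[\nu]=0$.
\end{remark}

For initial data the criterion takes a classical form. Let ${\rm Cap}_{\alpha,p}$ denote the Bessel capacity in $\R^N$, and $G_\alpha$ the Bessel kernel.

\begin{Corollary}
Let $q\ge q_*$ and $f=0$, and let $u_0$ have compact support in $\Om$. Put
$$\alpha=\frac{2-q}{q-m+1},\qquad p=\frac{q-m+1}{q-m}.$$
Then $\lambda u_0$ is admissible for some $\lambda>0$ if and only if there is a constant $C$ such that $u_0(E)\le C\,{\rm Cap}_{\alpha,p}(E)$ for all compact sets $E$.
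\end{Corollary}

\begin{proof}
By Theorems \ref{suff} and \ref{nec} and Lemma \ref{basic}(c), the first property is equivalent to $[\nu]<\infty$. Let $\mu\le u_0$, $k\ge u_0(\Om)$ and $D(r)=\mu(B_r(x))r^{-N}$. By Fubini's theorem,
$$W_k(\mu\otimes\delta_{\{t=0\}})(x,0)=\frac{2-q}{q-m}\int_0^1\rho^{2-q}\Big(\sup_{\rho<r<1}D(r)^{q-m}-k^{q-m}\Big)_+\frac{d\rho}\rho.$$
The supremum lies between $D(\rho)^{q-m}$ and $C\int_\rho^2D(r)^{q-m}dr/r$. Hence, up to an additive constant depending on $k$, this expression is comparable to the Wolff potential
$$\mathbf W\mu(x)=\int_0^1\rho^{2-q}D(\rho)^{q-m}\frac{d\rho}\rho=\int_0^1\Big(\frac{\mu(B_\rho(x))}{\rho^{N-\alpha p}}\Big)^{p'-1}\frac{d\rho}\rho.$$
Since $q\ge q_*$, we have $\alpha p\le N$. Wolff's inequality \cite[Theorem 4.5.2]{AH} then states that $\int\mathbf W\mu\,d\mu$ is comparable to $\|G_\alpha*\mu\|_{p'}^{p'}$. By inner regularity, $[\nu]<\infty$ thus means that $\|G_\alpha*(u_0)_E\|_{p'}^{p'}\le Cu_0(E)$ for all compact $E$. By \cite[Theorem 7.2.1]{AH}, this is equivalent to the capacitary inequality.
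\end{proof}

\section{The fast diffusion equation: finite existence time}

For $m<1$, the condition $[\nu]=0$ does not in general give a solution on a prescribed time interval.

\begin{Proposition}\label{blow}
Let $0\in\Om$ and $m<\frac12+\frac1{q'}$. Choose $b$ with $\frac{q'}{1+(1-m)q'}<b<2$, and let $f=|x|^{-b}$. For every $T>0$ there is a constant $A$ such that \eqref{P} with $u_0\equiv A$ has no solution in $\Om_T$, although $[\nu]=0$.
\end{Proposition}

\begin{proof}
Note that $m<1$. We have $\nu(Q_{r,h})\le Cr^N(A+r^{2-b}h^{1-m})$. So $r_\nu(\cdot,h)=0$ for large $h$, and $[\nu]=0$.

Suppose that $u$ is a solution. Let $\Phi$ be the multiple of $(1-|x|^2)_+^{2q'}$ with integral $1$. It satisfies $|\Delta\Phi|\le C\Phi^{1/q}$. For a small positive Lipschitz function $\rho(t)$, put
$$\varphi=\rho^{-N}\Phi(x/\rho),\qquad y(t)=\int u\varphi\,dx,\qquad\mathcal E(t)=\int|\n u|^q\varphi\,dx.$$
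We have $\varphi_t=-{\rm div}(\varphi x\rho'/\rho)$ and $\int\Delta\varphi=0$. Hence $y$ is absolutely continuous, $y(0)=A$, and
$$y'=\mathcal E+\int f\varphi+\frac{\rho'}\rho\int\varphi\,x\cdot\n u+\int(u^m-y^m)\Delta\varphi.$$
The Poincar\'e inequality for radially decreasing weights \cite{DK} gives $\int|u-y|^q\varphi\le C\rho^q\mathcal E$. Also $|u^m-y^m|\le y^{m-1}|u-y|$. By the inequalities of H\"older and Young, wherever $y>0$ we have
\begin{equation}\label{ode}
y'\ge\rho^{-b}-C|\rho'|^{q'}-C(y^{m-1}/\rho)^{q'}.
\end{equation}

By the choice of $b$, we can take $\ell\ge1$ so large that $\kappa=b\ell-2>0$ and $q'(\ell-\kappa(1-m))<b\ell$. For $0<\tau<t_1<T/2$ and $0\le t\le2t_1$, put
$$\xi=\tau+|t-t_1|,\qquad\rho=\xi^\ell,\qquad Z=(\tau+(t_1-t)_+)^{-\kappa}\ge\xi^{-\kappa}.$$
Fix $t_1$ small, independently of $\tau$ and $A$. As long as $y\ge Z$, \eqref{ode} gives
$$y'\ge\tfrac12\xi^{-b\ell}\ge\kappa\xi^{-\kappa-1}\ge Z'.$$
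If $A>t_1^{-\kappa}$, it follows that $y\ge Z$ on $[0,2t_1]$. For $\frac32t_1<t<2t_1$ this implies $\int_\Om u(t)\ge c\,t_1^{\ell N}\tau^{-\kappa}$. Letting $\tau\to0$, we reach a contradiction.
\end{proof}

\begin{remark}\rm
These data satisfy the hypotheses of Theorem 4.1 in the arXiv version of \cite{APW}. For solutions as in Definition \ref{defsol}, the time interval in that statement therefore cannot be arbitrary.
\end{remark}

\end{document}
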